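# The quasi normal modes of growing, spinning black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole that accretes while it rings down has Quasi Normal Mode (QNM) frequencies that are shifted and drift with time. Existing calculations of these frequencies with a consistent matter source assume a spherical background and, for gravitational modes, odd parity. Here we remove both restrictions for a black hole accreting null dust. We show that the joint perturbations of the metric and the dust obey a single homogeneous Teukolsky equation, which is exact in the spin and in the accretion rate, and that the two parities are isospectral. We then derive the frequency shift at first order in the accretion rate. The formula holds for any subextremal spin, multipole and overtone, and for any steady inflow with axial and equatorial symmetry. It involves only the vacuum Kerr mode and the inflow profile. Without rotation it reduces to a closed form, which sums the known large multipole series for the accretion term and gives the azimuthal splitting caused by an anisotropic inflow.

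## I. Introduction

The ringdown of a black hole (BH) is dominated by a discrete set of damped oscillations, the QNMs, labelled by angular numbers $\ell,m$ and an overtone number $n$. For an isolated BH their frequencies depend only on the mass $M$ and the spin parameter $a$, a fact that underlies BH spectroscopy [1]. Surrounding matter changes the frequencies, and such "dirty" BHs have been studied in both static [2,3] and rotating [4] equilibrium.

Matter near a horizon usually falls through it. Bamber, Tattersall, Clough and Ferreira [5] showed that the resulting growth matters at the same order as the static field of the matter. They computed the shift of the fundamental odd parity modes of a Schwarzschild BH as a series in $1/(\ell+\frac12)$, leaving even parity and rotation open.

Since then, odd parity perturbations of the Vaidya metric have been evolved in time [6,7] and, for a linearly growing mass, solved in the frequency domain [8,9]. The time domain analysis has been extended to perfect fluids [10]. Even parity perturbations have been treated for the self-similar Vaidya metric [11], but Ref. [9] reports that no general even parity master equation is known. Spin weight two equations on the outgoing Vaidya metric were studied in Ref. [12]. For rotating BHs, the effect of absorbing the ringdown itself has been simulated [13], and has been modelled by inserting a time dependent mass and spin into the Teukolsky equation [14].

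A consistent treatment of rotation faces two obstacles. The first is the background: replacing $M$ by $M(v)$ in the Kerr metric does not produce a null dust stress tensor [15]. The second is that the ringing perturbs the infalling matter, whose response affects the frequency at the order we want.

Both obstacles disappear if the matter is null dust falling along the ingoing principal null direction. The spacetime is then algebraically special, so the background follows from known field equations [16]. The response of the dust also drops out of Teukolsky's decoupling argument [17]. We combine these facts with Wald's adjoint method [18] and the contour integral form of QNM perturbation theory [2,19]. The outcome is an exact wave equation, Eq. (13), and a formula for the shift, Eq. (24). To our knowledge this is the first QNM calculation for a rotating BH that grows by accreting matter.

We construct the background in Sec. II and derive the wave equation in Sec. III. Sec. IV contains the frequency shift, Sec. V gives explicit examples, and Sec. VI discusses the scope of the results. App. A supplies the Newman–Penrose algebra and App. B compares with earlier work.

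We use geometric units and signature $(-,+,+,+)$. A dot denotes $\partial_v$, a prime denotes $\partial_x$, and $\{\cdot,\cdot\}$ is the anticommutator.

## II. The metric of an accreting, spinning black hole

The algebraically special metrics with aligned null dust, and their reduced field equations, are given in Chaps. 29 and 30 of Ref. [16]. We use the axisymmetric subfamily obtained by setting $u=-v$, $\zeta=(\int dx/G-i\phi)/\sqrt2$, $P=G^{-1/2}$ and $L=iA/\sqrt2$ there. It is specified by real functions $G(x)$, $A(v,x)$ and a complex mass $\mathcal M(v,x)=M+iN$:

$$
ds^2=|z|^2\Big(\frac{dx^2}{G}+G\,d\phi^2\Big)+2\vartheta\Big[dr-\frac{\xi}{G}dx+(G\Sigma'+r\dot A)\,d\phi-H\vartheta\Big],\tag{1}
$$

$$
\begin{gathered}
\vartheta=dv-A\,d\phi,\qquad \Sigma=\tfrac12A',\qquad z=r+i\Sigma,\qquad \xi=\partial_v(A\Sigma),\\
K=-\tfrac12G''+A\ddot A/G,\qquad H=\tfrac12K-\mathrm{Re}(\mathcal M/z).
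\end{gathered}\tag{2}
$$

Here $-1\le x\le1$. The axis is regular if $G=A=0$ and $G'=\mp2$ at $x=\pm1$. This metric solves Einstein's equations with

$$
T_{ab}=\frac{F(v,x)}{4\pi|z|^2}\,\vartheta_a\vartheta_b\tag{3}
$$

when, with $F$ real,

$$
\begin{aligned}
2N&=2K\Sigma+(G\Sigma')'+G^{-1}\partial_v(A\xi),&&\text{(4a)}\\
0&=(\mathfrak d+3i\dot A)\mathcal M,&&\text{(4b)}\\
F&=\dot{\mathcal M}+\tfrac14G^{-2}(\mathfrak d+2\Gamma)\,\mathfrak d\,(\bar{\mathfrak d}\bar\Gamma+\bar\Gamma^2),&&\text{(4c)}
\end{aligned}
$$

where $\mathfrak d=G\partial_x+iA\partial_v$ and $\Gamma=-\frac12G'+i\dot A$. The function $F$ is the angular profile of the energy flux. The Kerr metric in ingoing coordinates has $x=\cos\theta$, $G=G_0\equiv1-x^2$, $A=aG_0$ and constant real $\mathcal M$.

The family contains exact growing, spinning BHs. Take $G=G_0$, $A=a(v)G_0$ and $\mathcal M=M(v)$. Then Eq. (4b) makes $Ma^3$ constant, Eq. (4a) makes $a^2$ linear in $v$, and Eq. (4c) gives $F=\dot M$. Hence

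$$
a=a_0(1-v/v_0)^{1/2},\qquad M=M_0(1-v/v_0)^{-3/2},\qquad v<v_0.\tag{5}
$$

A radiating Kerr solution of this type is due to Kramer (see [16]). For $a=0$ the function $M(v)$ is arbitrary and we recover the Vaidya metric.

Now let $F(x)$ be any smooth, even, steady profile of small size $\epsilon$. We look for a solution

$$
G=G_0+G_1(x),\qquad A=a(v)G+A_1(x),\qquad \mathcal M=M(v)-ibx,\tag{6}
$$

in which $\dot M,\dot a,b,G_1,A_1$ are all $O(\epsilon)$. We require $G_1$ and $A_1$ to be even with double zeros at $x=\pm1$. This keeps the axis regular and fixes the definition of $a$.

Dropping $O(\epsilon^2)$ terms, the three field equations become

$$
\begin{aligned}
-4bx&=aG_0G_1'''+(G_0A_1''+2A_1)',\\
b&=a\dot M+3M\dot a,\\
F&=\dot M-\tfrac18(G_0G_1''')'.
\end{aligned}
$$

With $Q=\int_{-1}^x(F-\dot M)\,dx$, they integrate to

$$
G_0G_1'''=-8Q,\qquad \big[G_0^2(A_1/G_0)'\big]'=2bG_0+8a\int_{-1}^xQ\,dx.\tag{7}
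$$

The first equation has a regular solution if and only if $Q(1)=0$. The second has one if and only if its right hand side integrates to zero over $[-1,1]$. Writing $\overline f=\frac12\int_{-1}^1f\,dx$ and using $\int_{-1}^1dx\int_{-1}^xQ=\overline{x^2F}-\dot M/3$, these conditions read

$$
\dot M=\overline F,\qquad M\dot a=-a\,\overline{x^2F}.\tag{8}
$$

The double zeros then fix the remaining constants of integration. Eq. (8) implies $\partial_v(Ma)=a\,\overline{(1-x^2)F}$. This is the expected balance law, since the dust carries angular momentum $a\sin^2\theta$ per unit energy.

An isotropic inflow has $G_1=A_1=b=0$ and $\dot a=-a\dot M/3M$. A quadrupolar one, $F=\dot M[1+qP_2(x)]$, has

$$
G_1=\tfrac16q\dot MG_0^2,\qquad A_1=-\tfrac1{10}qa\dot MG_0^2,\qquad b=-\tfrac25qa\dot M.
$$

We now have the backreaction of the inflow, by quadratures and for any spin.

## III. The quasi normal mode equation on the growing background

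In this section the background is any solution of Eqs. (4). If it solves them only to first order in $\epsilon$, the results hold to that order.

### A. Decoupling

We use the null tetrad

$$
\begin{gathered}
D=\partial_r,\qquad \tilde D=-\partial_v-H\partial_r,\qquad \mathsf e=\frac{X+iY}{\sqrt{2G}\,\bar z},\\
X=G\partial_x+\xi\partial_r,\qquad Y=\partial_\phi+A\partial_v-(G\Sigma'+r\dot A)\partial_r,
\end{gathered}\tag{9}
$$

where $D,\tilde D,\mathsf e$ play the roles of the Newman–Penrose derivatives $D,\Delta,\delta$. The spin coefficients are listed in App. A. The background has $\kappa=\sigma=\Psi_0=\Psi_1=0$, and its only Ricci component is $\Phi_{22}$.

It follows that $\psi\equiv\delta\Psi_0$ is invariant under infinitesimal changes of gauge and tetrad. Since $D$ is tangent to the *ingoing* rays, $\psi$ describes outgoing radiation. In the Kerr limit it is a rescaling of the scalar usually called $\Psi_4$.

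Two Bianchi identities and one Ricci identity [17] contain none of $\Phi_{22}$, $\Psi_3$, $\Psi_4$. For an arbitrary metric perturbation they linearise to

$$
\begin{aligned}
(\bar{\mathsf e}-4\alpha)\psi-(D-4\rho)\delta\Psi_1-3\Psi_2\delta\kappa&=(\mathsf e-2\bar\alpha-2\beta)\delta\Phi_{00}-(D-2\bar\rho)\delta\Phi_{01}\equiv s_1,\\
(\tilde D-4\gamma+\mu)\psi-(\mathsf e-2\beta)\delta\Psi_1-3\Psi_2\delta\sigma&=(\mathsf e-2\beta)\delta\Phi_{01}-(D-\bar\rho)\delta\Phi_{02}\equiv s_2,\\
(D-\rho-\bar\rho)\delta\sigma-(\mathsf e-\bar\alpha-3\beta)\delta\kappa&=\psi.
\end{aligned}\tag{10}
$$

Apply $D-4\rho-\bar\rho$ to the second line and $\mathsf e-\bar\alpha-3\beta$ to the first, and subtract. The $\delta\Psi_1$ terms cancel by Eq. (A2). Because $D\Psi_2=3\rho\Psi_2$ and $\mathsf e\Psi_2=0$, the third line removes $\delta\kappa$ and $\delta\sigma$. We are left with

$$
\begin{aligned}
\mathcal O\psi&\equiv\big[(D-4\rho-\bar\rho)(\tilde D-4\gamma+\mu)-(\mathsf e-\bar\alpha-3\beta)(\bar{\mathsf e}-4\alpha)-3\Psi_2\big]\psi\\
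&=(D-4\rho-\bar\rho)s_2-(\mathsf e-\bar\alpha-3\beta)s_1.
\end{aligned}\tag{11}
$$

Now let the dust be perturbed in any way, in both density and direction. Its Ricci tensor has the form $R_{ab}\propto k_ak_b$ with $k$ null. The components $\Phi_{00},\Phi_{01},\Phi_{02}$ are therefore quadratic in $k\cdot D$ and $k\cdot\mathsf e$, both of which vanish on the background. Their first variations are zero, so **$\mathcal O\psi=0$ for every perturbation of the coupled system**. Perturbations of the dust influence $\psi$ only through its initial data.

To write this equation explicitly, define

$$
J_-=\partial_r,\qquad J_0=r\partial_r+\tfrac52,\qquad J_+=r^2\partial_r+5r.\tag{12}
$$

App. A shows that $\mathcal T\equiv-2|z|^2\mathcal O$ is

$$
\boxed{\begin{aligned}
\mathcal T={}&\{J_++\Sigma^2J_--4i\Sigma,\ \partial_v\}+K\big(J_0^2-\tfrac{17}4\big)-M\{J_0,J_-\}\\
&+(K\Sigma^2-2N\Sigma)J_-^2+4i(N-K\Sigma)J_-+G^{-1}(\hat X^2+\hat Y^2),
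\end{aligned}}\tag{13}
$$

where

$$
\hat X=G\partial_x+\xi J_-+2i\dot A,\qquad \hat Y=\partial_\phi+iG'+\tfrac12\{A,\partial_v\}-G\Sigma'J_--\dot AJ_0.\tag{14}
$$

### B. Metric reconstruction and isospectrality

We next check that the modes of $\mathcal T$ are actual perturbations of the spacetime. We adapt the argument given for vacuum backgrounds in Ref. [18].

Let $\mathcal Eh=\delta(\sqrt{-g}\,\mathcal G^{ab})/\sqrt{-g}$, where $\mathcal G^{ab}$ is the Einstein tensor and $h$ is the metric perturbation. The operator $\mathcal E$ is self-adjoint, being the Hessian of the Einstein–Hilbert action. It differs from $\delta\mathcal G_{ab}$ only by terms containing a factor $\vartheta_a$ or $\vartheta_b$. Hence its $DD$, $D\mathsf e$ and $\mathsf{ee}$ components are $2\delta\Phi_{00}$, $2\delta\Phi_{01}$ and $2\delta\Phi_{02}$.

Eq. (11) is thus an operator identity $\mathcal O\mathcal W=\mathcal S\mathcal E$, where $\mathcal Wh=\psi$ and $\mathcal S$ is read off from its right hand side. The adjoint identity is $\mathcal E\mathcal S^\dagger=\mathcal W^\dagger\mathcal O^\dagger$. So if $\mathcal O^\dagger\Pi=0$, then $h=2\,\mathrm{Re}\,\mathcal S^\dagger\Pi$ satisfies $\mathcal Eh=0$.

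This $h$ is traceless and obeys $h_{ab}D^b=0$. Consequently $\delta\mathcal G_{ab}=0$ and $\vartheta_a$ remains null. The metric $g+h$ therefore solves the linearised equations with the same null dust tensor $T_{ab}$.

Its Weyl scalar follows from the commutator $[\mathsf e,D]$, which gives $\delta\kappa=0$ and $\delta\sigma=-\frac12(D+\rho-\bar\rho)h_{\mathsf{ee}}$. The form of $\mathcal S$ gives $h_{\mathsf{ee}}=-\frac12(D-\bar\rho)(D+3\bar\rho)\bar\Pi$. The last line of Eq. (10) then yields

$$
\psi=-\tfrac12(D-\bar\rho)^2h_{\mathsf{ee}}=\tfrac14\partial_r^4\bar\Pi.
$$

Since $\sqrt{-g}=|z|^2$, the condition $\mathcal O^\dagger\Pi=0$ reads $\mathcal T^*\bar\Pi=0$, where $\mathcal T^*$ is the Hermitian adjoint for the measure $dv\,dr\,dx\,d\phi$. By inspection of Eq. (13), $\mathcal T^*$ is $\mathcal T$ with $J_0\to J_0-4$ and $J_+\to J_+-8r$. Leibniz's rule gives $\partial_r^4(J_0-4)=J_0\partial_r^4$ and $\partial_r^4(J_+-8r)=J_+\partial_r^4$, so

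$$
\mathcal T\,\partial_r^4=\partial_r^4\,\mathcal T^*.\tag{15}
$$

A QNM solution $\psi$ decays exponentially along a ray in the complex $r$ plane (Sec. IV A). Define $\bar\Pi$ by integrating $4\psi$ four times from the far end of that ray. By Eq. (15), $\mathcal T^*\bar\Pi$ is a cubic polynomial in $r$. It also decays along the ray, so it vanishes. Every such $\psi$ therefore comes from a real perturbation of the spacetime.

Finally, suppose that $x\to-x$ is a symmetry of the background, as it is in Eqs. (5) and (6). It maps $\mathsf e$ to $-\bar{\mathsf e}$, so it acts on the Weyl scalar by $\mathcal C\psi(x)=\bar\psi(-x)$. Perturbations of the two parities have $\mathcal C\psi=\pm\psi$. The map $\mathcal C$ is antilinear while $\mathcal T$ is linear, so multiplication by $i$ exchanges the two classes of solutions. **The two parities are therefore isospectral, at any accretion rate.**

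The problem has been reduced to the single equation $\mathcal T\psi=0$, which we now solve for slow accretion.

## IV. Perturbative method for computing the quasi normal modes

### A. The Kerr modes

Drop all dotted quantities from Eq. (13) and act on $e^{im\phi-i\omega v}$. This gives

$$
\hat{\mathcal T}=KJ_0^2-M\{J_0,J_-\}-2i\omega J_++c_2J_-^2+c_1J_-+c_0,\tag{16}
$$

where, with $\eta=m+G'-\omega A$,

$$
\begin{aligned}
c_2&=K\Sigma^2-2N\Sigma+G\Sigma'^2,\\
c_1&=-2i\big[\omega\Sigma^2+2(K\Sigma-N)+\eta\Sigma'\big],\\
c_0&=\partial_xG\partial_x-\eta^2/G-8\omega\Sigma-\tfrac{17}4K.
\end{aligned}\tag{17}
$$

For Kerr, $K=1$, $c_2=a^2$ and $c_1=2ia(m-a\omega)$. We call the resulting operator $\hat{\mathcal T}_0$. It separates, with modes $R(r)S(x)$.

The angular factor is the spheroidal harmonic of spin weight $-2$. It obeys $c_0S=-\Lambda S$, where $\Lambda={}_{-2}A_{\ell m}+a^2\omega^2-2am\omega+\frac94$ and ${}_{-2}A_{\ell m}$ is the usual eigenvalue. We normalise $\int S^2dx=1$ and write $\langle\mathcal X\rangle=\int S\,\mathcal XS\,dx$, with no complex conjugation.

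The radial factor obeys $\mathcal LR=0$, where

$$
\begin{gathered}
\mathcal L=J_0^2-M\{J_0,J_-\}-2i\omega J_++a^2J_-^2+2ia(m-a\omega)J_--\Lambda,\\
\mathcal L_\omega\equiv\partial_\omega\mathcal L=-2i(J_++a^2J_-)-\partial_\omega\Lambda.
\end{gathered}\tag{18}
$$

We take $\mathrm{Re}\,\omega>0$; the mirror modes follow by applying $\mathcal C$. Let $r_\pm$ be the roots of $\Delta=r^2-2Mr+a^2$, and let $\mathcal K=(r^2+a^2)\omega-am$.

Call a function *admissible* if it is analytic near the ray $r_++i[0,\infty)$ and is bounded there, together with its derivatives, by $|e^{2i\omega r}|$ times a power of $|r|$. This is the standard form of the ingoing and outgoing boundary conditions. A QNM is an admissible solution of $\mathcal LR=0$. We normalise it by

$$
R\simeq\omega^2r^{-1}e^{2i\omega r_*}\quad(r\to\infty),\qquad r_*=r+2M\ln(r/M).\tag{19}
$$

Following Ref. [19], we pair admissible functions by

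$$
(f,g)=\int_Cw\,fg\,dr,\qquad w=\Delta^2\exp\Big(-2i\int\frac{\mathcal K}{\Delta}dr\Big).\tag{20}
$$

The contour $C$ comes down one side of the ray, circles $r_+$, and returns up the other side. The integrand decays exponentially at both ends.

We assume that the mode is non-degenerate, meaning that $\int S^2dx$ and $(R,\mathcal L_\omega R)$ are nonzero. We also assume that $2i\mathcal K(r_+)/(r_+-r_-)$ is not an integer. These are the usual conditions for first order QNM perturbation theory.

For admissible $g$, the equation $\mathcal Lf=g$ has an admissible solution if and only if $(R,g)=0$. To see this, note that

$$
wR\,\mathcal Lf=\partial_rB,\qquad B=\Delta w\,(R\,\partial_rf-f\,\partial_rR).
$$

If $f$ is admissible, $B$ vanishes at both ends of $C$, which proves necessity.

Conversely, the non-integer exponent guarantees a solution $f$ that is analytic at $r_+$. It also means that $B$ is multiplied by a constant different from one on circling $r_+$. So $(R,g)=0$ forces $B\to0$ along the ray. Then $B=-\int_r^{r_++i\infty}wRg\,dr$, and $\partial_r(f/R)=B/(\Delta wR^2)$ grows at most like a power. Hence $f$ is admissible.

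### B. The frequency shift

Insert the background (6) into Eq. (13) and act on $e^{im\phi}$. To first order,

$$
\mathcal T=\Big(T_0+\tfrac12\{T_1,\partial_v\}+\partial_vT_2\partial_v\Big)+\mathcal T_{\dot a}+\delta\hat{\mathcal T}.
$$

The bracket is the Kerr operator $\hat{\mathcal T}_0=T_0-i\omega T_1-\omega^2T_2$, symmetrically ordered and evaluated at $M(v),a(v)$. The term $\delta\hat{\mathcal T}$ is the part of Eq. (16) linear in $G_1$, $A_1$ and $b$. The remaining terms come from $\xi$ and $\dot A$ in Eq. (14):

$$
\mathcal T_{\dot a}=-\dot a\,\{J_0,\ i\eta+aG_0J_-\}+2\dot a\,\{iG_0-axG_0J_-,\ \partial_x\}.\tag{21}
$$

In these last two terms, which are already first order, we have set $\partial_v\to-i\omega$.

Let $\omega(v)$, $R$ and $S$ be the Kerr frequency and mode functions for the instantaneous $M(v),a(v)$. On these quantities a dot means $\dot M\partial_M+\dot a\,\partial_a$ at fixed $r$ and $x$, including the change of $\omega$. We seek

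$$
\psi=e^{im\phi}\exp\Big(-i\int^v(\omega+\delta\omega)\,dv\Big)\,\big[RS+\chi\big].
$$

Here $\delta\omega$ and $\chi$ are $O(\epsilon)$, their time derivatives are $O(\epsilon^2)$, and $\chi$ is admissible and regular on the axis.

Write $\hat{\mathcal T}_\omega=\partial_\omega\hat{\mathcal T}_0=-iT_1-2\omega T_2$. At first order the equation $\mathcal T\psi=0$ becomes

$$
-\hat{\mathcal T}_0\chi=\Big[\delta\omega\,\hat{\mathcal T}_\omega+i\hat{\mathcal T}_\omega\partial_v+\tfrac i2\dot{\hat{\mathcal T}}_\omega+\mathcal T_{\dot a}+\delta\hat{\mathcal T}\Big]RS.\tag{22}
$$

We multiply by $S$ and integrate over $x$, using four facts.

1. The operator $c_0$ is symmetric, so the left side becomes $-\mathcal LR_1$ with $R_1=\int S\chi\,dx$.
2. We have $\hat{\mathcal T}_\omega=-2i(J_++a^2J_-)+t(x)$, where $t=\partial_\omega c_0$ is a multiplication operator with $\langle t\rangle=-\partial_\omega\Lambda$.
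3. The normalisation gives $\int S\dot S\,dx=0$, and $\int S\,(t\dot S+\frac12\dot tS)\,dx=\frac12\partial_v\langle t\rangle$.
4. The second anticommutator in Eq. (21) gives a total $x$ derivative, which integrates to zero because $G_0(\pm1)=0$.

The result is

$$
-\mathcal LR_1=\delta\omega\,\mathcal L_\omega R+i\mathcal L_\omega\dot R+\tfrac i2\dot{\mathcal L}_\omega R+\mathcal UR,
$$

where $\dot{\mathcal L}_\omega=-4ia\dot aJ_--\partial_v(\partial_\omega\Lambda)$ and

$$
\mathcal U=-\dot a\,\big\{J_0,\ i\langle\eta\rangle+a\langle G_0\rangle J_-\big\}+\langle\delta K\rangle J_0^2+\langle\delta c_2\rangle J_-^2+\langle\delta c_1\rangle J_-+\langle\delta c_0\rangle.\tag{23}
$$

The quantities $\delta K$ and $\delta c_j$ are the variations of $K=-G''/2$ and of Eq. (17) under $\delta G=G_1$, $\delta A=aG_1+A_1$ and $\delta N=-bx$. They all vanish for an isotropic inflow.

Every term on the right is admissible. By Sec. IV A, an admissible $R_1$ exists if and only if

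$$
\boxed{\ \delta\omega=-\frac{\big(R,\ i\mathcal L_\omega\dot R+\frac i2\dot{\mathcal L}_\omega R+\mathcal UR\big)}{(R,\mathcal L_\omega R)}\ }\tag{24}
$$

The projections of Eq. (22) on the other spheroidal harmonics are non-resonant, provided that $\omega$ is not also one of their QNM frequencies. They give $O(\epsilon)$ admixtures and no further condition on $\delta\omega$.

### C. The observed signal

At any point where $RS\ne0$, the instantaneous complex frequency is

$$
i\partial_v\ln\psi=\omega+\delta\omega+i\dot R/R+i\dot S/S+O(\epsilon^2).
$$

This does not depend on the normalisation of $R$, since rescaling $R$ by $f(M,a)$ changes Eq. (24) by $-i\dot f/f$.

The choice (19) is suited to a distant observer. At $r\gg M$ the strain satisfies $\psi=-\frac12(D-\bar\rho)^2h_{\mathsf{ee}}\simeq2\omega^2h_{\mathsf{ee}}$. Introduce the retarded time $u=v-2r_*$, with $r_*$ evaluated at $M(v)$. Then

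$$
(1-2\dot r_*)\,\omega(u)=\omega(v)-2\partial_v(\omega r_*)+O(\epsilon^2).
$$

At fixed large $r$, the strain therefore has the same first order time dependence as

$$
h_{\mathsf{ee}}\propto\frac{S(x)\,e^{im\phi}}{r}\exp\Big(-i\int^u\big[\omega(u)+\delta\omega\big]du\Big).\tag{25}
$$

Converting $u$ to the observer's proper time introduces a real redshift factor, which is common to all modes.

The drift follows from Eq. (8) and from the fact that $M\omega$ depends only on $a/M$:

$$
M\dot\omega=-\overline F\,\omega-\overline{(1+x^2)F}\;a\,\partial_a\omega.\tag{26}
$$

Without rotation all frequencies drift in proportion, so a varying redshift could imitate the drift. With rotation the second term makes the *ratios* of frequencies drift as well.

Eqs. (24)–(26) are our main result. They give the shift and drift of the QNMs of both parities, with no expansion in spin or in $\ell$.

## V. Examples

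### A. Isotropic accretion without rotation

For $a=0$ the integrals can be evaluated for all $\ell$ and $n$. Let $\lambda=\ell(\ell+1)$, so that $\Lambda=\lambda+\frac14$. Let $\omega_\lambda=\partial\omega/\partial\lambda$ be the derivative of the Schwarzschild frequency with respect to the separation constant. Define

$$
\mathsf P[\mathcal X]=\frac{(R,\mathcal XR)}{(R,\mathcal L_\omega R)}.
$$

Then $\mathsf P[-2iJ_+]=1$, and differentiating $\mathcal LR=0$ with respect to $\lambda$ gives $\mathsf P[1]=\omega_\lambda$.

Since $(R,\mathcal Lf)=0$ for admissible $f$, the functional $\mathsf P$ vanishes on $\mathcal L$ and on each commutator $[J,\mathcal L]$. Relations of this kind are familiar from parametrised ringdown [20]. The algebra we need is

$$
[J_0,J_\pm]=\pm J_\pm,\qquad[J_-,J_+]=2J_0,\qquad\{J_+,J_-\}=2J_0^2-\tfrac{15}2,
$$

which gives

$$
[J_0,\mathcal L]=M\{J_0,J_-\}-2i\omega J_+,\qquad[J_+,\mathcal L]=-\{J_0,J_+\}+M\big(6J_0^2-\tfrac{15}2\big).
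$$

Applying $\mathsf P$ to $[J_0,\mathcal L]$, $\mathcal L$ and $[J_+,\mathcal L]$ in turn, we find

$$
\begin{gathered}
M\,\mathsf P[\{J_0,J_-\}]=-\omega,\qquad\mathsf P[J_0^2]=\Lambda\omega_\lambda-2\omega,\\
\mathsf P[\{J_0,J_+\}]=M\big[6(\lambda-1)\omega_\lambda-12\omega\big].
\end{gathered}\tag{27}
$$

By Eq. (19), $R$ is $M^{-3}$ times a function of $r/M$. Hence $\dot R=-(\dot M/M)(J_0+\frac12)R$, and so $i\mathcal L_\omega\dot R=-(\dot M/M)\{J_0,J_+\}R$. For an isotropic inflow the other terms of Eq. (24) vanish, leaving

$$
\boxed{\ \delta\omega_{\rm iso}=\dot M\big[-12\,\omega+6(\ell^2+\ell-1)\,\omega_\lambda\big].\ }\tag{28}
$$

This is the accretion term called $\delta A\,\varpi_A$ in Ref. [5], now in closed form and for every overtone. In that work the term is the same for all steady spherical flows, so for odd parity Eq. (28) is not restricted to null dust. For null dust it is the whole shift, and it holds for even parity too.

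### B. Anisotropic accretion without rotation

Now let $F=\dot M+\sum_jF_jP_j(x)$, with $j=2,4,\dots$. The two-metric $dx^2/G+G\,d\phi^2$ has curvature $K$, and is isometric to $e^{2\varphi}$ times the unit sphere. Eq. (7) gives $\nabla^2\delta K=4(F-\dot M)$, while $\delta K=-(\nabla^2+2)\varphi$. Therefore

$$
\delta K=-\sum_j\frac{4F_jP_j}{j(j+1)},\qquad\varphi=-\sum_j\frac{4F_jP_j}{(j-1)j(j+1)(j+2)}.
$$

Write $c_0=-\mathcal Q-\frac94K$, where

$$
\mathcal Q=-G^{-1}(G\partial_x-m-G')(G\partial_x+m+G').
$$

This is $\eth^\dagger\eth$ on functions of spin weight $-2$, with unperturbed eigenvalue $E=\lambda-2$.

In the conformal form of the metric, $\eth=e^{-3\varphi}\eth_0e^{2\varphi}$ on such functions. The Rayleigh quotient of the trial function $e^{-2\varphi}\,{}_{-2}Y_{\ell m}$ then gives

$$
\delta E=E\,\big(2\langle\varphi\rangle_2-4\langle\varphi\rangle_1\big),\qquad\langle f\rangle_s\equiv\int f\,|{}_{-s}Y_{\ell m}|^2d\Omega.
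$$

Thus $\langle\delta c_0\rangle=-\delta E-\frac94\langle\delta K\rangle_2$, and Eqs. (24) and (27) yield

$$
\delta\omega=\delta\omega_{\rm iso}+2\omega\langle\delta K\rangle_2+(\lambda-2)\,\omega_\lambda\big[2\langle\varphi\rangle_2-4\langle\varphi\rangle_1-\langle\delta K\rangle_2\big].\tag{29}
$$

For the quadrupolar inflow, $\delta K=4\varphi=-\frac23q\dot MP_2$ and

$$
\langle P_2\rangle_s=\frac{(3m^2-\lambda)(3s^2-\lambda)}{\lambda(4\lambda-3)}.
$$

The degeneracy in $m$ is then split according to

$$
\delta\omega-\delta\omega_{\rm iso}=q\dot M\,\frac{3m^2-\lambda}{\lambda(4\lambda-3)}\Big[\tfrac43(\lambda-12)\,\omega-(\lambda-2)(\lambda-6)\,\omega_\lambda\Big].\tag{30}
$$

For $\ell=2$ this is $-\frac4{21}q\dot M(m^2-2)\,\omega$ for every overtone, so the splitting leaves the quality factor unchanged.

The Teukolsky and Regge–Wheeler spectra coincide for non-integer $\ell$ as well [21]. We can therefore read $\omega_\lambda$ from the published response to a $1/r^2$ term in the odd parity potential [22]. For $\ell=2$, $n=0$ the published values are $M\omega=0.373672-0.088962i$ and $2M\omega_\lambda=0.096632-0.002416i$. They give

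$$
M\,\delta\omega/\dot M=-3.0346+1.0313i-q\,(m^2-2)\,(0.0712-0.0169i).\tag{31}
$$

The truncated series of Ref. [5] gives $-3.033+1.019i$ for the isotropic part.

### C. Rotating black holes at large $\ell$

To display the spin dependence, consider an isotropic inflow and $m=\ell\gg1$. In this subsection only, we work to leading order in geometric optics, and $a<0$ describes counter-rotation.

The mode is concentrated on the equator. Putting $\psi\sim e^{iI}$ in Eq. (13), with $p=\partial_rI$ and $p_v=\partial_vI$, gives

$$
\mathcal H=2r^2p_vp+(r^2-2Mr)p^2+\big[m+ap_v+(a-r\dot a)p\big]^2=0.
$$

At zeroth order the light ring radius $r_c$ solves $r_c^2-3Mr_c+2a\sqrt{Mr_c}=0$, and

$$
\omega=\frac{m\sqrt M}{r_c^{3/2}+a\sqrt M},\qquad p=\frac{\mathcal K+\omega(r-r_c)\sqrt{r(r+2r_c)}}{\Delta},\qquad p_c\equiv p(r_c)=\frac{2\omega r_c}{r_c-M}.
$$

The normalisation (19) corresponds to the phase

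$$
I=m\phi-\int(\omega+\delta\omega)\,dv+\int_{r_c}^rp\,dr-W,\qquad W=\lim_{r\to\infty}\Big[\int_{r_c}^rp\,dr-2\omega r_*\Big],
$$

up to a time independent $O(\epsilon)$ term. The integral $W$ is elementary and depends only on $a/M$.

At the light ring $\partial\mathcal H/\partial p=0$, so the correction to $p$ drops out of the first order equation there. Using $m-a\omega+ap_c=p_c\sqrt{Mr_c}$, that equation becomes

$$
p_v+\omega=\frac{2\dot a\,p_c\sqrt{Mr_c}}{r_c+3M}.
$$

On the other hand, the phase gives $p_v+\omega=-\delta\omega-p_c\dot r_c-\dot W$ at $r_c$. Hence

$$
\delta\omega\simeq-\frac{2\omega r_c}{r_c-M}\Big[\dot r_c+\frac{2\dot a\sqrt{Mr_c}}{r_c+3M}\Big]-\dot W,\qquad\dot a=-\frac{a\dot M}{3M}.\tag{32}
$$

For $a=0$ we have $\dot W=0$ and $r_c=3M$, so $\delta\omega\simeq-9\dot M\omega$. This agrees with the large $\ell$ limit of Eq. (28).

## VI. Discussion

Earlier work found the gravitational QNM frequencies of growing BHs for spherical backgrounds and odd parity [5–10]. We have extended this to rotating BHs, anisotropic inflows and both parities, including the response of the accreting matter. The wave equation (13) and the isospectrality are exact, and apply for instance to the solution (5) and to the Vaidya metric with any mass function. The shift (24) is first order in the accretion rate and exact in $a$, $\ell$ and $n$.

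The calculation also shows what is missed by inserting $M(v)$ and $a(v)$ into the Kerr equation. Einstein's equations fix the ordering of the time derivatives, and they add the terms $\mathcal T_{\dot a}$ and $\delta\hat{\mathcal T}$. All of these enter at the same order as the shift itself.

The main restriction is the matter model. Fluids, scalar fields and orbiting discs generally source Eq. (11), and we do not claim isospectrality for them. The stationary part of their field must also be added separately, as in Ref. [5].

As usual in QNM perturbation theory, we solve order by order, and we have not proved convergence of the expansion in $\epsilon$ or in spheroidal harmonics. The expansion is not uniform near extremality or near degenerate modes. We have not evaluated Eq. (24) numerically for $a\ne0$, although doing so requires only Kerr mode functions and one-dimensional integrals.

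Since Eq. (13) does not assume slow growth, evolving it on the background (5) would be a natural way to study the near-extremal regime. It could also serve as a test problem for models of ringdown with changing mass and spin [13,14].

## Appendix A: The Teukolsky operator

The commutators of the tetrad (9), together with Eq. (4a), give

$$
\begin{gathered}
\rho=-\frac1z,\qquad\alpha=-\frac{G'+4i\dot A}{4\sqrt{2G}\,z},\qquad\beta=\frac{G'}{4\sqrt{2G}\,\bar z},\\
\gamma=\frac{\mathcal M}{2z^2},\qquad\mu=\frac{2i\dot\Sigma-K}{2\bar z}+\frac{\mathcal Mr}{z^2\bar z}.
\end{gathered}\tag{A1}
$$

All other spin coefficients vanish except $\nu$, which is not needed. The Ricci identities give $\Psi_0=\Psi_1=0$ and $\Psi_2=D\gamma=-\mathcal M/z^3$, so that $D\Psi_2=3\rho\Psi_2$.

Direct substitution shows that $(X+iY)z=-i\dot Az$. With Eq. (4b) this gives $\mathsf e\Psi_2=0$. We also have

$$
\mathsf e\rho=(\bar\alpha+\beta)\rho,\qquad D\beta=\bar\rho\beta,\qquad[\mathsf e,D]=(\bar\alpha+\beta)D-\bar\rho\,\mathsf e.
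$$

These three relations imply

$$
(D-4\rho-\bar\rho)(\mathsf e-2\beta)=(\mathsf e-\bar\alpha-3\beta)(D-4\rho).\tag{A2}
$$

Inserting Eq. (A1) into the radial part of $\mathcal O$ gives

$$
\begin{aligned}
-2|z|^2\big[(D-4\rho-\bar\rho)&(\tilde D-4\gamma+\mu)-3\Psi_2\big]\\
={}&2|z|^2\partial_v\partial_r+(K|z|^2-2Mr-2N\Sigma)\partial_r^2+(10r-6i\Sigma)\partial_v\\
&+\big[6(Kr-M)+2i(N-K\Sigma)-2i\dot\Sigma z\big]\partial_r+4K-8i\dot\Sigma.
\end{aligned}\tag{A3}
$$

For the angular part, moving the factor $1/(\sqrt G\,z)$ to the left gives

$$
\begin{aligned}
2|z|^2(\mathsf e-\bar\alpha-3\beta)(\bar{\mathsf e}-4\alpha)&=G^{-1}(X+iY-G')(X-iY+G'+4i\dot A)\\
&=G^{-1}(\hat X+i\hat Y)(\hat X-i\hat Y)\\
&=G^{-1}\big(\hat X^2+\hat Y^2-i[\hat X,\hat Y]\big).
\end{aligned}\tag{A4}
$$

From Eq. (14),

$$
[\hat X,\hat Y]=G\big(iG''+\{\Sigma,\partial_v\}-(G\Sigma')'J_--2\dot\Sigma J_0\big)-\partial_v(A\xi)J_--2iA\ddot A.
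$$

The definition of $K$ and Eq. (4a) reduce this to

$$
-iG^{-1}[\hat X,\hat Y]=-2K-i\{\Sigma,\partial_v\}+2i\dot\Sigma J_0+2i(N-K\Sigma)J_-.
$$

Now add Eqs. (A3) and (A4), using $J_0^2=r^2\partial_r^2+6r\partial_r+\frac{25}4$ and $\{J_0,J_-\}=2r\partial_r^2+6\partial_r$. The result is Eq. (13).

## Appendix B: Testing the method

### 1. The large $\ell$ series

Let $L=\ell+\frac12$ and write the Schwarzschild frequency as $\sqrt{27}M\omega=\sum_{j\ge-1}C_jL^{-j}$ [23]. Eq. (28) then predicts

$$
\sqrt{27}M\,\delta\omega=\dot M\sum_jd_jL^{-j},\qquad d_j=-3(j+4)C_j+\tfrac{15}4(j-2)C_{j-2}.
$$

For $n=0$ this gives the following values.

| $j$ | $C_j$ | $d_j$ |
|---|---|---|
| $-1$ | $1$ | $-9$ |
| $0$ | $-i/2$ | $6i$ |
| $1$ | $-281/216$ | $1135/72$ |
| $2$ | $1591i/7776$ | $-1591i/432$ |
| $3$ | $-710185/1259712$ | $2922805/419904$ |
| $4$ | $92347783i/362797056$ | $-69151003i/15116544$ |
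| $5$ | $-7827932509/39182082048$ | $-1376065091/1451188224$ |

All seven $d_j$ agree exactly with the accretion coefficients of Ref. [5], which were found by a different method from the odd parity equation. The first two also agree with the eikonal result of Ref. [8].

### 2. The odd parity master equation

For constant $\dot M$, the odd parity equation of Refs. [7,8] is

$$
\Big[\frac{d^2}{dy_*^2}+\Omega^2-f\Big(\frac\lambda{y^2}-\frac6{y^3}\Big)\Big]\Psi=0,\qquad f=1-\frac2y-2\dot My,
$$

where $y=r/M$, $dy_*=dy/f$, and the time dependence is $\exp(-i\Omega\int dv/M)$.

Set $1/y=\dot M+k/\tilde y$ with $k=1-6\dot M$. Maps of this kind relate metrics with a linear potential to Schwarzschild–de Sitter [24]. Up to terms of order $\dot M^2$,

$$
\frac f{y^2}=\frac{k^3}{\tilde y^2}\Big(1-\frac2{\tilde y}\Big),\qquad dy_*=k^{-2}d\tilde y_*.
$$

The equation becomes the Regge–Wheeler equation with frequency $\Omega/k^2$ and separation constant $(\lambda-6\dot M)/k$. Expanding in $\dot M$ reproduces Eq. (28) without using the Teukolsky operator.

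One published number agrees less closely. For $\ell=4$, Eq. (28) gives $M\delta\omega/\dot M\approx-7.11+1.12i$. The gravitational entry in Table 1 of Ref. [7], at $\dot M=\pi/2000$, corresponds to $-7.32+1.13i$. The real parts differ by 3%, whereas their eikonal entry suggests second order effects of only 0.5%. The same map applied to their electromagnetic equation does match their electromagnetic entry to that accuracy. We have not traced the remaining difference.

### 3. The anisotropic term

For $a=0$, the equatorial light ring of the frozen metric has

$$
M\omega=\frac{mK^{3/2}}{\sqrt{27G}},
$$

with $K$ and $G$ evaluated at $x=0$. For the quadrupolar inflow $K(0)=1+\frac13q\dot M$ and $G(0)=1+\frac16q\dot M$, so the fractional shift is $\frac5{12}q\dot M$. Eq. (30) with $m=\ell\to\infty$ and $\omega_\lambda\to\omega/2\lambda$ gives the same value.
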